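# Accumulating singularities of minimal hypersurfaces by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of a theorem of Halavati and Spolaor: for a smooth conformally Euclidean metric near $0\in\mathbb R^9$, a minimal hypersurface can have isolated $C_{4,3}$ singularities converging to a point with tangent cone $C_{3,3}\times\mathbb R$. We build the hypersurface from exact solutions in long tubes. Their ends approach Hardt–Simon cylinders exponentially fast, so ordinary cutoffs suffice to join them. The singularities are identified by one inequality for the Jacobi operator and an ODE argument. We also recover the entire Euclidean hypersurface that connects the two cones.

## 1. Introduction

A cylindrical tangent cone says little about the nearby singular set of a minimal hypersurface. The basic example is the product of the Simons cone with a line. Székelyhidi [Sz2] showed that this cone can occur at an isolated singular point. Simon [Si2] showed that, in a suitable smooth metric, any closed subset of its axis can be the singular set. Halavati and Spolaor [HaSp] recently showed that the type of the tangent cone can also change along a convergent sequence of singular points. Our purpose is to prove their theorem by elementary means.

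In $\mathbb R^9=\mathbb R^4_x\times\mathbb R^4_z\times\mathbb R_y$ consider the minimal cones
$$V=C_{3,3}\times\mathbb R=\{|z|=|x|\},\qquad C_{4,3}=\{4|z|^2=3(|x|^2+y^2)\}.$$

**Theorem 1.1** (Accumulating singularities, [HaSp, Theorem 1.1]). *Let $p_k=(0,0,2^{-k})$. On some ball $\mathcal U$ about $0\in\mathbb R^9$ there are a smooth metric $g=e^{2F}g_{\rm euc}$ and a $g$-stationary embedded hypersurface $\Sigma$ of multiplicity one with these properties.*

1. *$\operatorname{Sing}\Sigma=\{0\}\cup\{p_k:k\ge k_0\}$ for some $k_0$.*
2. *The only tangent cone at $0$ is $V$, and the only tangent cone at $p_k$ is $C_{4,3}$. Both have multiplicity one.*
3. *$g=g_{\rm euc}$ near each $p_k$, and $\|g-g_{\rm euc}\|_{C^m(B_\rho)}\le C_{m,N}\rho^N$ for all $m,N\ge0$ and all small $\rho$. In particular, $g-g_{\rm euc}$ vanishes to infinite order at $0$.*

The original proof rests on the following entire hypersurface, called the *connector*. Our proof of Theorem 1.1 does not use it, but the same lemmas produce it quickly.

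**Theorem 1.2** (The connector, [HaSp, Theorem 1.2]). *There is a Lipschitz function $U\ge0$ on $\mathbb R^4_x\times\mathbb R_y$ such that $M=\{|z|=U(x,y)\}$, with multiplicity one, is stationary in Euclidean $\mathbb R^9$. Its only singular point is $0$, where its only tangent cone is $C_{4,3}$. As $R\to\infty$, $R^{-1}M\to V$ as varifolds, and locally smoothly away from $\{x=z=0\}$. The function $U$ is radial in $x$, even in $y$, smooth away from $0$, and satisfies $U_y>0$ for $y>0$.*

### 1.1. Relation to earlier constructions

To our knowledge, [HaSp] contains the only earlier proof of these theorems. It has three parts.

- The connector is obtained from the existence and regularity theory of Fouladgar–Simon [FS], the barriers of [Sz1], density comparisons, a second variation computation on a singular link, and a classification of cones from [FTW].
- Its end is estimated to all orders, using nonconcentration estimates, harmonic replacement and elliptic theory with $A_2$ weights.
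- Copies of it are glued to a background built from correctors of every order.

For Theorem 1.1 we use only textbook elliptic theory [GT], the monotonicity formula [Si1], and the classical asymptotics (2.3) of the Hardt–Simon leaf. The sharp end estimates of [HaSp] are not needed, and we do not reprove them.

Several ideas below are borrowed. Obtaining singular solutions as limits of positive solutions with small minimum is the method of [FS]. Solving the equation exactly in a cusp about the axis, and cutting off to the cone away from the axis, is the scheme of [Si2]. The boundary data with a dip, the use of axial monotonicity, the formula for the conformal factor and the rescaling that yields the connector follow [HaSp]. Leaves with a slowly varying parameter serve as barriers in [Sz1]. Lemma 4.3 gives a direct proof of a special case of the classification in [FTW]. For other recent work on cylindrical singularities, see [HZ, Liu, MP].

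### 1.2. The construction: main ingredients

*Gluing along cylindrical ends.* A cutoff near the axis is expensive, because each derivative of the metric costs a power of the very small radius at which the cone is smoothed. We therefore cut only where the error is smaller than every power of that radius. In a tube with constant boundary values, a solution approaches a Hardt–Simon cylinder at an exponential rate that does not depend on the smoothing radius. This is a Saint-Venant principle. It holds because a leaf shifted by a constant is a strict barrier.

*Producing one singular point.* Schauder's theorem gives solutions in a tube with any small prescribed minimum. We arrange that they are monotone both along the axis and under rotations toward the plane $y=0$. This forces $|z|^2\ge\frac35|x|^2$. In that region $1/|z|$ is a strict subsolution of the Jacobi equation wherever the normal is nearly orthogonal to the axis. Comparison with the axial translation field then gives linear growth along the axis. So the limiting solution has exactly one zero, and its tangent cones have smooth links.

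### 1.3. Organization

Section 2 deduces Theorem 1.1 from two propositions, which are proved in Sections 3 and 4. Section 5 proves Theorem 1.2. Appendix A treats a standard Dirichlet problem.

## 2. Accumulating singularities

### 2.1. Notation and preliminary results

Write $X=(x,y)\in\mathbb R^5$, $t=|x|$ and $s=|z|$. All profiles $u(X)$ are radial in $x$, and we also write them as $u(t,y)$. Let $S(u)=\{s=u(t,y)\}\subset\mathbb R^9$, with multiplicity one. Put
$$W=\sqrt{1+|Du|^2},\qquad a^{ij}=\delta_{ij}-\frac{u_iu_j}{W^2},\qquad \mathcal Mu=a^{ij}u_{ij},\qquad Q(u)=\mathcal Mu-\frac3u .$$
In the variables $(t,y)$,
$$\mathcal Mu=\frac{(1+u_y^2)u_{tt}-2u_tu_yu_{ty}+(1+u_t^2)u_{yy}}{W^2}+\frac{3u_t}{t}.\tag{2.1}$$
In particular, for $\varphi=\varphi(y)$ and a constant $K\ge0$,
$$6K-|\varphi''|\le\mathcal M(\varphi+Kt^2)\le 8K+|\varphi''|.\tag{2.2}$$

Where $u>0$, the hypersurface $S(u)$ has unit normal $\nu$ with components $(\nu_t,\nu_y,\nu_s)=(-u_t,-u_y,1)/W$, and mean curvature $\operatorname{div}\nu=-Q(u)/W$. A *solution* is a positive $C^2$ function with $Q(u)=0$. The rescaling $u\mapsto\rho u(\cdot/\rho)$ preserves solutions.

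We write $T(I)=\{t\le1,\ y\in I\}$ and $T_L=T(\mathbb R/2L\mathbb Z)$. The *side* of such a tube is $\{t=1\}$.

The Hardt–Simon leaf is given by a solution $h=h(t)>t$ on $\mathbb R^4$ with $h(0)=1$ and
$$h(t)=t+b_Ht^{-2}+O(t^{-3})\quad(t\to\infty),\qquad b_H>0,\tag{2.3}$$
where the expansion may be differentiated; see [HS] and [Sz1, Proposition 3.3]. The equation $h''=3(1+h'^2)(1/h-h'/t)$ keeps $h'$ in $[0,1)$. Hence $d=h-th'$ is positive, and (2.3) gives $C^{-1}h^{-2}\le d\le Ch^{-2}$ and $|h''|\le Ch^{-4}$.

Set $h_\lambda(t)=\lambda^{1/3}h(\lambda^{-1/3}t)$ for $\lambda>0$, and $h_0(t)=t$. Since $\partial_\lambda h_\lambda=\frac13\lambda^{-2/3}d(\lambda^{-1/3}t)$, we have
$$\max(t,\lambda^{1/3})\le h_\lambda\le t+\lambda^{1/3},\qquad C^{-1}h_\lambda^{-2}\le\partial_\lambda h_\lambda\le Ch_\lambda^{-2},\tag{2.4}$$
$$|\partial_t^2h_\lambda|\le Ch_\lambda^{-1},\qquad|\partial_t\partial_\lambda h_\lambda|\le Ch_\lambda^{-3},\qquad|\partial_\lambda^2h_\lambda|\le C\lambda^{-1}h_\lambda^{-2}.\tag{2.5}$$
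By (2.4), $h_\lambda-t\le C\lambda t^{-2}$, and there is $c_1\in(0,1)$ such that
$$h_{\lambda+\delta}(t)\ge h_\lambda(t)+c_1\delta\qquad(0\le\lambda\le\lambda+\delta\le2,\ t\le2).\tag{2.6}$$

**Lemma 2.1** (Interior estimates). *Let $u,\tilde u$ be solutions on $B_r(X_0)$, both at least $r$ and of oscillation at most $Kr$. Then, at $X_0$,*
$$|D^mu|\le C_{m,K}\,r^{1-m}\quad(m\ge1),\qquad|D^m(u-\tilde u)|\le C_{m,K}\,r^{-m}\sup|u-\tilde u|\quad(m\ge0).$$

*Proof.* Rescale to $r=1$. The function $\sqrt{u(X)^2-|z'|^2}$ on $B_1(X_0)\times B^3_{1/2}$ has its graph in $S(u)$. So it solves the ordinary minimal surface equation, and its oscillation is at most $K+1$. The interior derivative estimates for that equation [GT, Corollary 16.7] give the first bound, throughout $B_{1/2}(X_0)$. The second follows from Schauder estimates for the linear equation satisfied by $u-\tilde u$. ∎

The next lemma is proved in Appendix A.

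**Lemma 2.2** (Dirichlet problem). *Fix $L,\Lambda>0$ and a smooth $2L$-periodic function $\varphi(y)$. There is $\alpha\in(0,1)$ such that, for every $f\in C^{1,\alpha}(T_L)$ with $|f|\le\Lambda$, the problem*
$$\mathcal Mw=f\ \text{ in }T_L,\qquad w=\varphi\ \text{ on the side}$$
*is solved by a unique $w=\mathcal Sf\in C^3(T_L)$. On this set of functions $f$, the map $\mathcal S$ is continuous in $C^{1,\alpha}$ and has precompact image there.*

We combine it with Schauder's theorem [GT, Corollary 11.2]: a continuous self-map of a nonempty closed convex subset of a Banach space has a fixed point if its image is precompact.

### 2.2. Proof of Theorem 1.1

We use two kinds of pieces, both defined on the infinite open tube $\{t<1\}$. In the following statements $0<\varepsilon<\varepsilon_0$, and $\varepsilon_0$ and $C$ are absolute constants.

**Proposition 2.3** (Transition piece). *Given $\lambda_\pm\in[\varepsilon^6,\varepsilon]$, there is a solution $w\le2$ on $\{t<1\}$ with*
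$$|w-t|\le C\varepsilon\ \text{ for }t\ge\tfrac1{20},\qquad|w-h_{\lambda_\pm}|\le e^{-|y|/C}\ \text{ for }\pm y\ge C\log(1/\varepsilon).\tag{2.7}$$

**Proposition 2.4** (Singular piece). *There are $\lambda\in[\varepsilon^4,\varepsilon]$ and a continuous function $u\le2$ on $\{t<1\}$ which vanishes at $0$, is a solution elsewhere, and satisfies (2.7) with $\lambda_+=\lambda_-=\lambda$. The hypersurface $S(u)$ is stationary, and its only tangent cone at $0$ is $C_{4,3}$, with multiplicity one.*

*Proof of Theorem 1.1.* **Step 1. Join the pieces.** For large $k$ put
$$y_k=2^{-k},\qquad\rho_k=y_k^2,\qquad\varepsilon_k=2^{-k^2}.$$
Let $\tilde u_k,\lambda_k$ be given by Proposition 2.4 with $\varepsilon=\varepsilon_k$. Let $\tilde w_k$ be given by Proposition 2.3 with $\varepsilon=\varepsilon_k$, $\lambda_+=\lambda_k$ and $\lambda_-=\lambda_{k+1}/64$. Both values lie in $[\varepsilon_k^6,\varepsilon_k]$. Define
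$$u_k=\rho_k\,\tilde u_k\Big(\frac t{\rho_k},\frac{y-y_k}{\rho_k}\Big),\qquad w_k=\rho_k\,\tilde w_k\Big(\frac t{\rho_k},\frac{y-\frac34y_k}{\rho_k}\Big),\qquad\Lambda_k=\rho_k^3\lambda_k .$$
Both ends of $u_k$ approach $h_{\Lambda_k}$. The piece $w_k$ passes from $h_{\Lambda_{k+1}}$ below to $h_{\Lambda_k}$ above.

Consider the *junctions* $[0.8y_k,0.9y_k]$, where $w_k$ will meet $u_k$, and $[1.1y_k,1.2y_k]$, where $u_k$ will meet $w_{k-1}$. In the units of these pieces, a junction is at distance comparable to $2^k$ from their centers. This is much larger than $\log(1/\varepsilon_k)$. So by (2.7), for $t<\rho_k$ and $y$ within $\rho_k$ of a junction,
$$\text{both pieces differ from }h_{\Lambda_k}\text{ by at most }\rho_k\exp(-2^k/C).\tag{2.8}$$

Define $\hat v$ for small $y>0$ and $t\le y^2/2$ as follows. It equals $u_k$ for $y\in[0.9y_k,1.1y_k]$ and $w_k$ for $y\in[0.6y_k,0.8y_k]$. On each junction it interpolates between the two pieces by a fixed cutoff function of $y/y_k$. For $y<0$ use the mirror image of this construction, with $h_{\Lambda_k}$ in place of $u_k$.

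Take a smooth function $0\le\chi\le1$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac13,\infty)$. Set
$$v=t+\chi(t/y^2)(\hat v-t)\quad(y\ne0),\qquad v(t,0)=t .$$
Then $v$ is continuous. It vanishes at $0$ and at the points $(0,y_k)$, and is smooth and positive elsewhere. Let $\mathcal U$ be the ball of radius $\frac32y_{k_0}$, with $k_0$ large, and let $\Sigma=S(v)\cap\mathcal U$.

**Step 2. Estimate the error.** We have $Q(v)=0$ except on the collar $y^2/4\le t\le y^2/3$ and on the parts $t<y^2/4$ of the junctions. Take a point of one of these regions, with $0.6y_k\le|y|\le1.2y_k$, and put
$$(v_0,r,\eta)=\begin{cases}\big(t,\ \rho_k/50,\ \varepsilon_{k-1}\big)&\text{on the collar},\\ \big(h_{\Lambda_k},\ \rho_k\varepsilon_k^2,\ \varepsilon_k^{-2}\exp(-2^k/C)\big)&\text{on a junction}.\end{cases}$$
In both cases
$$\eta\, r^{-m}\le C_{m,N}2^{-kN}\qquad\text{for all }m,N.\tag{2.9}$$

On the ball of radius $r$ about the point, $v_0$ is a solution with $v_0\ge2r$ and $|Dv_0|\le1$. By (2.7) and (2.8), each piece used at the point is within $C\eta r$ of $v_0$ on this ball. The cutoffs have $m$th derivatives $O(r^{-m})$. Lemma 2.1 therefore gives, at the point,
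$$|D^{m+1}v_0|\le C_mr^{-m},\qquad|D^m(v-v_0)|\le C_m\eta\,r^{1-m}\qquad(m\ge0).$$
Since $Q(v_0)=0$, it follows that $|D^mQ(v)|\le C_m\eta\,r^{-1-m}$.

**Step 3. Choose the metric.** Fix $\vartheta\in C_c^\infty((\frac12,2))$ equal to $1$ near $1$. With $W$ computed from $v$, let
$$F=\frac{Q(v)}{8W^2}\,(s-v)\,\vartheta(s/v),$$
and put $F=0$ where $v=0$. This function is smooth for $y\ne0$ and vanishes near each $p_k$.

On its support $s$ is comparable to $v$, and $r\le v\le1$. Thus Step 2 gives $|D^mF|\le C_m\eta\,r^{-1-m}$. By (2.9),
$$|D^mF|\le C_{m,N}|y|^N\qquad\text{for all }m,N.$$
Hence $F$ is smooth on $\mathcal U$, and $g=e^{2F}g_{\rm euc}$ satisfies (3).

On the regular part of $\Sigma$ we have $F=0$ and $\partial_\nu F=Q(v)/(8W)$. The mean curvature with respect to $g$ is therefore $e^{-F}(-Q(v)/W+8\partial_\nu F)=0$. Near $p_k$ we have $\Sigma=S(u_k)$ and $g=g_{\rm euc}$. So $\Sigma$ is stationary there, with the required tangent cone.

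**Step 4. Examine the origin.** Since $vQ(v)$ is small,
$$\operatorname{div}\frac{vDv}{W}=\frac{|Dv|^2+3+vQ(v)}{W}\ge W .$$
The vector field is bounded, so the isolated zeros of $v$ do not affect integration by parts. We obtain $\int\zeta W\le\int v|D\zeta|$ for test functions $\zeta\ge0$ supported in $\{y\neq0\}$.

Choose $\zeta=1$ on $E_R=\{t\le y^2/3,\ R/2\le|y|\le R\}$, with support in $\{t\le R^2,\ R/4\le|y|\le2R\}$ and $|D\zeta|\le CR^{-2}$. On the support $v\le CR^2$. Hence $\int_{E_R}W\le CR^9$, and the area of $\Sigma$ over $E_R$ is
$$2\pi^2\int_{E_R}v^3W\le CR^{15}.$$

The same bound holds for $V$, and $\Sigma=V$ where $t\ge y^2/3$. Summing over dyadic scales, we see that $\Sigma$ and $V$ differ in $B_R$ by area $O(R^{15})=o(R^8)$. So $R^{-1}\Sigma\to V$ with multiplicity one as $R\to0$.

In particular $\Sigma\cap B_R$ has area $O(R^8)$. Cutting off a vector field in $B_R$ then changes the first variation by $O(R^7)$, so $\Sigma$ is stationary across $0$. Finally, $0$ and the $p_k$ are singular points because their tangent cones are not planes. ∎

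## 3. Proposition 2.3: Solutions in a long tube

We show that a solution with constant values on the side of a long tube is exponentially close to a leaf in the middle. This estimate controls the ends of both kinds of pieces.

### 3.1. Comparison with shifted leaves

**Lemma 3.1.** *There is a constant $C_0$ with the following property. Let $I$ be a compact interval or a circle, and let $u$ be a solution on $T(I)$. Let $c>0$, and let $\lambda\in C^2(I)$ satisfy*
$$\lambda\ge0,\qquad C_0|\lambda''|\le c,\qquad C_0\lambda'^2\le c\lambda.\tag{3.1}$$

*(a) If $s\le h_{\lambda(y)}(t)-c$ holds on the boundary of $S(u)$, then it holds on all of $S(u)$. The same is true with $s$ and $t$ exchanged.*

*(b) Suppose that $u>t$ and $\lambda\ge c^3$. If $s\ge h_{\lambda(y)}(t)+c$ holds on the boundary of $S(u)$, then it holds on all of $S(u)$.*

*Proof.* Suppose first that $\lambda>0$, and put $\psi=h_{\lambda(y)}(t)$. Subtract the equation of the leaf from (2.1), and use (2.4), (2.5) and $\psi^3\ge\lambda$. If $C_0$ is large, this gives
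$$|Q(\psi)|\le\psi_y^2|\psi_{tt}|+|\psi_y\psi_{ty}|+|\psi_{yy}|\le C\Big(|\lambda''|+\frac{\lambda'^2}\lambda\Big)\psi^{-2}\le c\,\psi^{-2}.$$
Adding a constant changes only the term $-3/\psi$ of $Q$, so
$$Q(\psi\pm c)=Q(\psi)\pm\frac{3c}{\psi(\psi\pm c)}.$$
Thus $Q(\psi-c)<0$ where $\psi>c$, and $Q(\psi+c)>0$ where $\psi\ge c$. At such interior points, no solution can touch $\psi-c$ from below or $\psi+c$ from above.

(a) Condition (3.1) persists when $\lambda$ is replaced by $\lambda+\tau$, $\tau>0$. Let $\tau\ge0$ be the least number such that $s\le h_{\lambda+\tau}(t)-c$ on $S(u)$. If $\tau>0$, equality holds at an interior point, which we have just excluded.

For the exchanged inequality, define $\tau$ in the same way. If $\tau>0$, the function $|x|-h_{\lambda+\tau}(u)+c$ has an interior maximum equal to $0$. This cannot occur at $x=0$, where $|x|$ has a convex corner. So $t>0$ there, and differentiating in $t$ shows $u_t>0$. Hence $S(u)$ is locally a graph $t=\tilde u(s,y)$. Exchanging $x$ and $z$ preserves minimality, so $\tilde u$ is a solution, and we reach the same contradiction.

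(b) For $0<\tau\le1$ the pair $(\tau\lambda,\tau c)$ satisfies (3.1), and $h_{\tau\lambda}\ge(\tau\lambda)^{1/3}\ge\tau c$. The functions $h_{\tau\lambda}+\tau c$ increase with $\tau$ and start from $t<u$ at $\tau=0$. A first contact with $u$ at some $\tau<1$ would be interior, which is impossible. ∎

Put $\ell=4\sqrt{C_0/c_1}$.

**Lemma 3.2** (One step). *Let $u\le2$ be a solution on $T([-\ell,\ell])$, and let $0<\delta\le\mu\le1$.*

*(a) Suppose $s\le h_\mu(t)$ on $S(u)$. If $s\le h_{\mu-\delta}(t)-c_1\delta$ holds on $S(u)\cap\{t=1\}$, then it holds on $S(u)\cap\{y=0\}$. The same is true with $s$ and $t$ exchanged in the two inequalities.*

*(b) Suppose $u\ge h_\mu$ and $\delta\le\mu/2$. If $u\ge h_{\mu+\delta}+c_1\delta$ holds for $t=1$, then it holds for $y=0$.*

*Proof.* Apply Lemma 3.1 with $c=c_1\delta$. In (a) take $\lambda=\mu-\delta+2\delta y^2/\ell^2$. In (b) take $\lambda=\mu+\delta-2\delta y^2/\ell^2$, which is at least $\delta\ge c^3$. In both cases $|\lambda''|=4\delta/\ell^2$ and $\lambda'^2\le16\delta\lambda/\ell^2$, so (3.1) holds. The boundary inequality follows from the hypothesis on the side, and from (2.6) at $y=\pm\ell$. ∎

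### 3.2. Exponential convergence to a leaf

**Proposition 3.3.** *There is a constant $C$ with the following property. Let $0<\lambda\le\frac12$ and $Y\ge C\log(1/\lambda)$. If $u\le h_1$ is a solution on $T([-Y,Y])$ equal to $h_\lambda(1)$ on the side, then*
$$|u(t,0)-h_\lambda(t)|\le e^{-Y/C}.$$

*Proof.* We apply Lemma 3.2 repeatedly, centered at every available height. Each round shortens the tube by $\ell$ at both ends. The required inequality on the side always follows from $u=h_\lambda(1)$ and (2.6).

First we show that $u>t$ away from the ends. Initially $t\le1\le h_1(s)$. The exchanged form of (a), with $\delta=\mu/2$, improves $t\le h_\mu(s)$ to $t\le h_{\mu/2}(s)$. After $\lceil\log_2(1/\lambda)\rceil$ rounds we have $t\le h_\lambda(s)$. One more round, with $\delta=\mu=\lambda$, gives $t\le s-c_1\lambda$. By (2.4),
$$u\ge t+c_1\lambda\ge h_{\mu_0},\qquad\mu_0=(c_1\lambda)^3.$$

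Now we improve the bounds $h_{\mu_0}\le u\le h_1$. By (a), an upper parameter $\mu>\lambda$ can be lowered by $\delta=\frac12(\mu-\lambda)$. By (b), a lower parameter $\mu<\lambda$ can be raised by $\delta=\frac12\min(\mu,\lambda-\mu)$. After a total of at most $C\log(1/\lambda)+n$ rounds, $n\ge1$, we have
$$h_{(1-2^{-n})\lambda}\le u\le h_{(1+2^{-n})\lambda}.$$
Then $|u-h_\lambda|\le C2^{-n}$ by (2.4). Since $\lfloor Y/\ell\rfloor$ rounds are available, the claim follows. ∎

### 3.3. Proof of Proposition 2.3

Let $\lambda'\le\lambda''$ be the numbers $\lambda_\pm$ in increasing order. For large $L$, choose a smooth $2L$-periodic $\varphi$ with values in $[h_{\lambda'}(1),h_{\lambda''}(1)]$, equal to $h_{\lambda_\pm}(1)$ for $1\le\pm y\le L-1$.

If $h_{\lambda'}\le v\le h_{\lambda''}$, then $\mathcal Mh_{\lambda''}\le3/v\le\mathcal Mh_{\lambda'}$. The comparison principle for $\mathcal M$ [GT, Theorem 10.1] shows that $\mathcal S(3/v)$ lies between the same two leaves. It is radial in $x$ by uniqueness. By Schauder's theorem, $v\mapsto\mathcal S(3/v)$ has a fixed point $w$, which is a solution on $T_L$.

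Since $t\le w\le h_\varepsilon$, we have $w\le2$ and the first estimate in (2.7). Proposition 3.3, applied to the interval with center $y$ and half-length $|y|/2$, gives the second for $|y|\le L/2$. By Lemma 2.1, a subsequence converges on $\{t<1\}$ as $L\to\infty$, and the limit has the required properties. ∎

## 4. Proposition 2.4: The singular piece

Put $\kappa=\sqrt{3/5}$. We call a profile $u$ *monotone* if it is even in $y$ and
$$0\le t\,u_y\le y\,u_t\qquad\text{for }y\ge0 .$$
On $T_L$ we require this for $0\le y\le L$. A monotone profile is nondecreasing in $t$ and in $|y|$, and its maximum on the sphere $|X|=\rho$ is $u(\rho,0)$.

### 4.1. Monotone solutions with prescribed minimum

Fix a smooth even function $\varphi_0$ that is nondecreasing for $y\ge0$, equal to $y^2$ for $|y|\le13$, and constant for $|y|\ge14$. Let $\varphi=\varepsilon^2\varphi_0$, with $\varepsilon$ so small that $|\varphi|,|\varphi'|,|\varphi''|\le\frac15$. For $L\ge15$, extend $\varphi$ periodically from $[-L,L]$.

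**Lemma 4.1.** *For each $0<a\le\frac15$ there are a constant $b$ and a monotone solution $u$ on $T_L$ with $u(0)=a$ and $u=b+\varphi$ on the side. Moreover,*
$$\kappa t\le u\le2\ \text{ in }T_L,\qquad u\le a+|X|/\kappa\ \text{ in }B_1,\qquad W\le7\ \text{ on the side}.\tag{4.1}$$

*Proof.* **Step 1. Find a fixed point.** Choose a smooth nonincreasing function $\Theta\ge1$ on $(0,\infty)$ with $\Theta(v)\ge3/v$, and with equality for $v\le2$. Let $\mathcal K$ be the closed convex set of monotone $v\in C^{1,\alpha}(T_L)$ with $v(0)=a$. For $v\in\mathcal K$ we have $1\le\Theta(v)\le3/a$. We claim that $w=\mathcal S(\Theta(v))$ is monotone.

By uniqueness $w$ is radial in $x$ and even in $y$, so $w_y=0$ at $y=0$ and $y=L$. By (2.2) and comparison, $w\le\varphi+(t^2-1)/10$. Hence on the side, for $0\le y\le L$,
$$w_t\ge\tfrac15,\qquad0\le w_y=\varphi'\le y/5 .$$

The operator $\mathcal M$ commutes with rigid motions of $\mathbb R^5$. So for any Killing field $\xi$,
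$$a^{ij}(\xi w)_{ij}+b^i(\xi w)_i=\Theta'(v)\,\xi v,$$
with bounded coefficients $b^i$. By the maximum principle, $\xi w\ge0$ in any region where $\xi v\ge0$, provided $\xi w\ge0$ on its boundary. We apply this three times, in order:

- to $\xi=\partial_y$ in $\{0<y<L\}$;
- to $\xi=\partial_{x_1}$ in $\{x_1>0\}$;
- to $\xi=y\partial_{x_1}-x_1\partial_y$ in $\{x_1>0,\ 0<y<L\}$.

In the first two cases $\xi w$ vanishes on the bounding planes and is nonnegative on the side. In the third, $\xi w=(x_1/t)(yw_t-tw_y)$. It vanishes for $x_1=0$ and for $y=0$, is nonnegative on the side, and equals $Lw_{x_1}\ge0$ for $y=L$. This proves the claim.

Thus $v\mapsto w-w(0)+a$ maps $\mathcal K$ to itself. By Schauder's theorem it has a fixed point $u$. This satisfies $\mathcal Mu=\Theta(u)$, and $u=b+\varphi$ on the side for some constant $b$.

**Step 2. Prove the bounds.** With $a^{ij}$ computed from $u$,
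$$a^{ij}(u^2)_{ij}\ge2u\,\Theta(u)\ge6,\qquad a^{ij}(|X|^2)_{ij}\le10 .$$
So, for $\rho\le1$, the maximum of $u^2-\kappa^2|X|^2$ over $\overline B_\rho$ is attained on the boundary. This maximum is positive, and monotonicity gives $u(\rho,0)\ge\kappa\rho$. Hence $u(t,y)\ge u(t,0)\ge\kappa t$.

On $y=0$ we have $u_y=0$ and $u_{yy}\ge0$. There (2.1) gives
$$\frac{u_{tt}}{1+u_t^2}+\frac{3u_t}t\le\Theta(u)\le\frac3{\kappa t}.$$
The function $u_t(t,0)$ starts at $0$ and decreases whenever it exceeds $1/\kappa$, so it never does. Thus $u(X)\le u(|X|,0)\le a+|X|/\kappa$ in $B_1$. Also $\max u=u(1,L)\le a+1/\kappa+\frac15<2$. In particular $\Theta(u)=3/u$, and $u$ is a solution.

Finally, $b+\varphi+3(t^2-1)$ equals $u$ on the side and is negative at $t=\frac12$. By (2.2), its image under $\mathcal M$ exceeds $17$, whereas $\mathcal Mu\le6/\kappa<8$ for $t\ge\frac12$. So it lies below $u$ for $t\ge\frac12$. This gives $0\le u_t\le6$ on the side, and hence $W\le7$ there. ∎

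### 4.2. Linear growth along the axis

The next estimate does not depend on the minimum of the solution. In the limit $a\to0$ it excludes both a segment of zeros and a cylindrical tangent cone.

**Lemma 4.2.** *Let $\omega,\sigma>0$ and $Y>\pi/\omega$. Let $u$ be a solution on $T((0,Y])$ with $\kappa t\le u\le1/(2\omega)$ and $u_y\ge0$. Suppose that $u_y/W\ge\sigma y$ on the side. Then*
$$u(t,y)^2\ge\min\Big(\kappa\sigma,\frac1{40}\Big)\,\frac{\sin^2\omega y}{\omega^2}\qquad(0<y<\pi/\omega).$$

*Proof.* Let $\nabla$ and $\Delta$ be the gradient and Laplacian of $S(u)$, and let $J=\Delta+|\mathrm{II}|^2$ be its Jacobi operator.

**Step 1. A subsolution.** We show that
$$s^3J(1/s)\ge\tfrac13-\tfrac43\nu_y^2.\tag{4.2}$$
By continuity we may assume $t>0$. The principal curvatures along the two families of orbit spheres are $\alpha=\nu_t/t$ and $\beta=\nu_s/s$, each with multiplicity three. The other two have sum $-3(\alpha+\beta)$, so
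$$|\mathrm{II}|^2\ge3\alpha^2+3\beta^2+\tfrac92(\alpha+\beta)^2 .$$
Minimality gives $\Delta s=3/s$, and $|\nabla s|^2=1-\nu_s^2$. Hence
$$s^3\Delta(1/s)=-1-2\nu_s^2=-3s^2\beta^2-t^2\alpha^2-\nu_y^2 .$$
Since $t^2\le\frac53s^2$, we obtain
$$s^3J(1/s)+\nu_y^2\ge s^2\big[\tfrac43\alpha^2+\tfrac92(\alpha+\beta)^2\big].$$
On the other hand, $\beta^2\le2\alpha^2+2(\alpha+\beta)^2$ gives
$$1-\nu_y^2=t^2\alpha^2+s^2\beta^2\le s^2\big[\tfrac{11}3\alpha^2+2(\alpha+\beta)^2\big].$$
The second bracket is at most three times the first, which proves (4.2).

**Step 2. Comparison.** The function $n=u_y/W=-\nu_y$ satisfies $Jn=0$. By the strong maximum principle it is positive for $0<y<Y$.

Fix a small $\eta>0$. On the slab $\eta\le y\le\eta+\pi/\omega$ put $\psi=\omega^{-1}\sin\omega(y-\eta)$, so that $0\le\psi\le y$ and $|\psi'|\le1$. Let $\delta>0$ be the largest number such that $n\ge\delta\psi/s$ on the slab. Then $uu_y\ge sn\ge\delta\psi\psi'$, and integration in $y$ gives
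$$u^2\ge\delta\psi^2.\tag{4.3}$$

Equality $n=\delta\psi/s$ holds at some point, and $\psi>0$ there. If this point lies on the side, then $\delta=ns/\psi\ge\kappa\sigma$.

Otherwise it is an interior minimum of $n-\delta\psi/s$ with value zero, so $J(\psi/s)\le0$ there. At this point $n^2\le\delta$, by (4.3). Using $\Delta y=0$, $\nabla y\cdot\nabla s=n\nu_s$ and (4.2), we find
$$0\ge\frac{s^3}\psi J\Big(\frac\psi s\Big)=s^3J(1/s)-\omega^2s^2|\nabla y|^2-2\delta\psi'\nu_s\ \ge\ \frac13-\frac43\delta-\frac14-2\delta .$$
Thus $\delta\ge\frac1{40}$. In either case the lemma follows from (4.3) as $\eta\to0$. ∎

### 4.3. Classification of the tangent cone

**Lemma 4.3.** *Let $u$ be a monotone solution on $B_1\setminus\{0\}$ with $K^{-1}|X|\le u\le K|X|$. Then $S(u)$ is stationary across $0$, and $r^{-1}u(rX)\to\frac{\sqrt3}2|X|$ locally smoothly on $\mathbb R^5\setminus\{0\}$ as $r\to0$. In particular, the only tangent cone of $S(u)$ at $0$ is $C_{4,3}$, with multiplicity one.*

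*Proof.* Lemma 2.1 gives $|D^mu|\le C_m|X|^{1-m}$ near $0$. So $S(u)\cap B_r$ has area $O(r^8)$, and a cutoff shows that $S(u)$ is stationary. Every sequence of rescalings has a subsequence converging smoothly on $\mathbb R^5\setminus\{0\}$ to a monotone solution $U$. By the monotonicity formula $S(U)$ is a cone, so $U$ is homogeneous of degree one. It remains to identify $U$.

For $t>0$ write $U^2=t^2G(\tau)$ with $\tau=y^2/t^2$. By evenness, $G$ is smooth on $[0,\infty)$. Put
$$A=\frac{UU_t}t=G-\tau G',\qquad B=\frac{UU_y}y=G'.$$
Then $G=A+\tau B$, $A'=-\tau G''$ and $B'=G''$. Monotonicity says that $0\le B\le A$.

At $t=1$, homogeneity gives $U_{tt}=y^2U_{yy}$ and $U_{ty}=-yU_{yy}$. So by (2.1), the equation $Q(U)=0$ reads
$$(1+\tau+G)\,UU_{yy}=3(1-A)W^2 .$$
Substituting $UU_{yy}=2\tau G''+AB/G$ and $GW^2=A(1+A)+\tau B(1+B)$, we obtain
$$2\tau GG''=E:=3(1-A)\,m-AB,\qquad m=\frac{A(1+A)+\tau B(1+B)}{(1+A)+\tau(1+B)}.\tag{4.4}$$

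We claim that $E\le0$. Regard $m$ and $E$ as functions of $(A,B,\tau)$. Then $m>0$, and $m_\tau\le0$ because $B\le A$. Along the solution,
$$\frac{dE}{d\tau}=qE+3(1-A)\,m_\tau,\qquad q=\frac{E_B-\tau E_A}{2\tau G}.$$
At $\tau=0$ we have $E_B=-A<0$. So $q$ is bounded above on bounded subsets of $(0,\infty)$. Wherever $E>0$ we have $A<1$, and hence $dE/d\tau\le qE$. Since $E=0$ at $\tau=0$ by (4.4), Gronwall's inequality proves the claim.

Thus $G''\le0$, and $A$ is nondecreasing. At $\tau=0$ the identity $E=0$ gives $3(1-A)=B\le A$, so $A(0)\ge\frac34$. At the point $(t,y)=(0,1)$ homogeneity gives $U_{yy}=0$, and the equation becomes $4U_{tt}=3/U$. So $A\to\frac34$ as $\tau\to\infty$.

It follows that $A\equiv\frac34$. Then $G''\equiv0$ and $B\equiv\frac34$, which means $U^2=\frac34(t^2+y^2)$. ∎

### 4.4. Proof of Proposition 2.4

Let $u$ be given by Lemma 4.1, with $a=1/L\le\varepsilon^2$. All estimates below are independent of $L$.

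**Step 1. Bound $u$ from below.** On the side, $u_y/W\ge2\varepsilon^2y/7$ for $0\le y\le13$. Apply Lemma 4.2 with $\omega=\frac14$, $Y=13$ and $\sigma=2\varepsilon^2/7$. Together with monotonicity and (4.1), it gives
$$u\ge\max\Big(\kappa t,\ \frac\varepsilon3\min(|y|,1)\Big)\qquad(|y|\le L).\tag{4.5}$$

**Step 2. Locate the boundary values.** We use Lemma 3.1(a) on $T_L$ with constant leaf parameters. Let $b_+=b+\max\varphi$, which is the value of $u$ on the side for $14\le|y|\le L$.

If $b_+<h_{\varepsilon^4}(1)$, the lemma gives $u\le h_{\varepsilon^4}$. Then $u(0,1)\le\varepsilon^{4/3}$, which contradicts (4.5) for small $\varepsilon$. So $b_+\ge h_{\varepsilon^4}(1)>1$.

If $b>1$, the exchanged form of the lemma, with parameter $0$ and $c=b-1$, gives $u\ge t+b-1$. Evaluating at the origin shows that $b\le1+a$.

Consequently $|u-1|\le C\varepsilon^2\le c_1\varepsilon/2$ on the side. By (2.6), $b_+=h_\lambda(1)$ for some $\lambda\in[\varepsilon^4,\varepsilon]$. Both forms of the lemma now apply with parameter $\varepsilon$ and $c=c_1\varepsilon/2$, and give
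$$u\le h_\varepsilon(t),\qquad t\le h_\varepsilon(u).\tag{4.6}$$

For $t\ge\frac1{20}$, (4.6) and (2.4) imply first $u\ge\frac1{40}$ and then $|u-t|\le C\varepsilon$. Proposition 3.3, applied to the interval with center $y$ and half-length $|y|/2$, gives the second estimate in (2.7) for $|y|\le L/2$.

**Step 3. Pass to the limit.** Let $L\to\infty$. By (4.1), (4.5) and Lemma 2.1, along a subsequence $\lambda$ converges and $u$ converges locally smoothly on $\{t<1\}\setminus\{0\}$. The limit is a monotone solution satisfying (2.7), (4.5) and (4.6). It is at most $2$, and at most $|X|/\kappa$ in $B_1$. Lemma 4.3 gives the remaining assertions. ∎

## 5. Construction of the connector

Here we use one further result, the gradient estimate [FS, Theorem 8.1]: a solution on $B_r(X)$ with $u\le Kr$ satisfies $|Du(X)|\le C(K)$.

*Proof of Theorem 1.2.* **Step 1. Rescale the singular pieces.** Let $u_\varepsilon$ be the limit constructed in Section 4.4. By Lemma 4.3, $u_\varepsilon(0,y)/y\to\sqrt3/2$ as $y\downarrow0$. By (4.6), $u_\varepsilon(0,y)\le\varepsilon^{1/3}$. So there is a least $r_\varepsilon>0$ with $u_\varepsilon(0,r_\varepsilon)=r_\varepsilon/2$, and $r_\varepsilon\le2\varepsilon^{1/3}$. On $B_{1/r_\varepsilon}$ we have
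$$\max\big(\kappa t,\tfrac12\min(|y|,1)\big)\le r_\varepsilon^{-1}u_\varepsilon(r_\varepsilon X)\le|X|/\kappa .$$

Along a sequence $\varepsilon\to0$, these rescalings converge to a monotone solution $U$ on $\mathbb R^5\setminus\{0\}$. It satisfies the same bounds, and $U(0,1)=\frac12$. By Lemma 4.3, $M=S(U)$ is stationary and has the unique tangent cone $C_{4,3}$ at $0$. It is not itself a cone, because $U(0,1)\ne\sqrt3/2$.

The strong maximum principle gives $U_y>0$ for $y>0$. The gradient estimate on the balls $B_{|X|/2}(X)$ shows that $U$ has a finite Lipschitz constant $K$.

**Step 2. Identify the cone at infinity.** Let $U_\infty$ be a locally uniform limit of $U_j=R_j^{-1}U(R_j\,\cdot)$, with $R_j\to\infty$. The convergence is smooth where $U_\infty>0$, in particular for $t>0$. By dominated convergence, $S(U_j)\to S(U_\infty)$ as varifolds. By the monotonicity formula, $U_\infty$ is homogeneous of degree one.

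If $U_\infty(0,1)>0$, Lemma 4.3 gives $S(U_\infty)=C_{4,3}$. Then $M$ has the same density at $0$ and at infinity, so it is a cone, a contradiction. Hence $U_\infty$ vanishes on the axis, and $U_\infty\le Kt$.

Suppose that $\partial_yU_\infty\not\equiv0$. The strong maximum principle and Hopf's lemma give $\partial_yU_\infty(1,y)>0$ for $y>0$, and $\partial_y^2U_\infty(1,0)>0$. For large $j$, Lemma 4.2 then applies to $U_j$ with $\omega=1/(2K+2)$, $Y=\pi/\omega+1$ and some $\sigma>0$ independent of $j$. In the limit it gives $U_\infty(0,1)>0$, again a contradiction.

So $U_\infty=ct$ for a constant $c>0$, and $Q(ct)=0$ forces $c=1$. Every subsequential limit of $R^{-1}M$ is therefore $V$. ∎

## Appendix A. The periodic Dirichlet problem

*Proof of Lemma 2.2.* Uniqueness follows from the comparison principle. The main point is a bound for $|w|+|Dw|$ that depends only on $\Lambda$ and $\|\varphi\|_{C^2}$. We obtain it by the two-point method, which goes back to Kruzhkov [Kr].

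By (2.2) and comparison, $|w-\varphi|\le K(1-t^2)$ with $6K=\Lambda+\sup|\varphi''|$. Lift $w$ to the convex set $T(\mathbb R)$. There is then $K_1\ge1$ such that $\operatorname{osc}w\le K_1$, and such that $|w(X)-w(X')|\le K_1|X-X'|$ whenever $X$ lies on the side. Put
$$\gamma=2\Lambda+1,\qquad\Phi(r)=\gamma^{-1}\log\big(1+\gamma K_1e^{\gamma K_1}r\big).$$
Then $\Phi'=K_1e^{\gamma(K_1-\Phi)}$ and $\Phi''=-\gamma\Phi'^2$.

Suppose that $w(X)-w(X')-\Phi(|X-X'|)$ is positive somewhere. By periodicity it attains its maximum, at a pair with $X-X'=re$, where $r>0$ and $|e|=1$. There $\Phi(r)<K_1$, so $\Phi'\ge K_1$ on $[0,r]$. Hence neither point lies on the side, and
$$Dw(X)=Dw(X')=\Phi'(r)e .$$
Moving both points in a direction $e'\perp e$ gives $w_{e'e'}(X)\le w_{e'e'}(X')$. Moving each point separately along $e$ gives $w_{ee}(X)\le\Phi''(r)$ and $-w_{ee}(X')\le\Phi''(r)$. Therefore
$$-2\Lambda\le\mathcal Mw(X)-\mathcal Mw(X')\le\frac{2\Phi''}{1+\Phi'^2}\le-\gamma,$$
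a contradiction. Thus $|Dw|\le\Phi'(0)$.

The same bound holds for the data $(\tau f,\tau\varphi)$, $0\le\tau\le1$. A gradient bound yields a global $C^{1,\beta}$ bound, with $\beta$ and the constant depending only on $L,\Lambda,\varphi$. Such a bound for all $\tau$ yields existence by the Leray–Schauder theorem. These two statements are [GT, Theorems 13.7 and 13.8], whose proofs apply unchanged on the flat compact manifold $T_L$.

Take $\alpha<\beta$. Then the image of $\mathcal S$ is precompact in $C^{1,\alpha}$. Schauder estimates give $\mathcal Sf\in C^{3,\alpha}$, with uniform bounds when $f$ is bounded in $C^{1,\alpha}$. Together with uniqueness, this shows that $\mathcal S$ is continuous. ∎
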